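# Sheets of indecomposable quiver representations: tree modules and fields of definition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel conjectured that every positive root of a quiver is the dimension vector of an indecomposable tree module. Crawley-Boevey sharpened this by predicting a tree module in every sheet of indecomposables. Here a sheet is an irreducible component of the variety of indecomposables with given dimension vector and given dimension of the endomorphism ring. We disprove the sharpened conjecture over every algebraically closed field, in two ways. First, a sheet with the maximal number of parameters may contain no tree module, already in total dimension six. Second, over suitable quivers whose underlying graphs are trees, there are sheets consisting of a single isomorphism class which is not definable over the prime field. The second construction also shows that every irreducible variety defined over the algebraic closure of the prime field is dominated by a sheet.

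## 1. Introduction and conventions

Let $Q$ be a finite quiver and $K$ an algebraically closed field. Kac's theorem [1], [2] identifies the dimension vectors of the indecomposable representations of $Q$ with the positive roots, but it supplies no matrices. The sparsest matrices one can hope for are those of a *tree module*, that is, a representation whose coefficient quiver with respect to some basis is a tree.

Ringel proved that exceptional representations are tree modules [10], and conjectured that every positive root belongs to some indecomposable tree module [11, Problem 9]. Weist confirmed this for generalized Kronecker quivers [13] (see also [12]), treated imaginary Schur roots in [14], and reduced the conjecture to quivers which are trees in [15]. Counts of tree modules and normal forms based on them are studied in [3] and [4].

The indecomposables of dimension vector $\mathbf d$ with $e$-dimensional endomorphism ring form a variety $\operatorname{Ind}(\mathbf d,e)$. Its irreducible components are the *sheets of indecomposables*. The following sharpening of Ringel's conjecture is due to Crawley-Boevey. It is recorded in the introduction of Peternell's thesis [7], where it is verified for the $3$-Kronecker quiver and $\mathbf d=(3,3)$.

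**Conjecture.** *Every sheet of indecomposables contains a tree module.*

We show that this fails, in every characteristic, for sheets with the largest possible number of parameters and for sheets with none.

- For suitable acyclic quivers, $\operatorname{Ind}(\mathbf d,e)$ is a single sheet with the maximal number of parameters, yet contains no tree module (Theorem 3.1). One example has $\mathbf d=(1,4,1)$ and $e=2$.
- For any root of unity $\zeta\in K$ of order at least $3$, there is a tree quiver with a sheet consisting of one orbit, every field of definition of which contains $\zeta$ (Theorem 6.1). So the conjecture remains false for tree quivers, even if one asks only for matrices with entries $0$ and $1$.
- Every irreducible variety defined over the algebraic closure of the prime field is dominated by a sheet over a tree quiver (Theorem 6.2). In particular, sheets need not be unirational.

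The first result rests on a rank count for Ringel's universal extensions [9]. The other two use the encoding of equations by projective configurations, an idea going back to von Staudt and developed by Mnëv [6]. The difficulty is that a sheet prescribes only one number, the dimension of the endomorphism ring. One must therefore prevent that number from being preserved by deformations which destroy the configuration.

We store the configuration in a brick $M$, witness each of its equations by a rigid subrepresentation $E_j\subset M$, and pass to an extension $X$ of $\bigoplus_jE_j$ by $M$. Each equation then gives a nilpotent endomorphism of $X$. The main step (Theorem 4.3) shows that, under simple conditions on the quotients $M/E_j$, these endomorphisms leave $X$ no more parameters than the configuration has.

**Outline of the article.** Section 2 collects background. Section 3 contains the first family of counterexamples and is independent of the later sections. In Section 4 we bound the number of parameters of the sheets through $X$. In Section 5 we build suitable bricks from points on the projective line, and in Section 6 we apply the bound to them.

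**Conventions.** Representations are finite dimensional. An arrow $\alpha$ runs from $s(\alpha)$ to $t(\alpha)$. The group $\operatorname{GL}(\mathbf d)=\prod_i\operatorname{GL}_{d_i}(K)$ acts on the affine space $\operatorname{Rep}(\mathbf d)$ of representations with dimension vector $\mathbf d$. We write $|\mathbf d|=\sum_i d_i$ and $\langle-,-\rangle$ for the Euler form, so that
$$\dim\operatorname{GL}(\mathbf d)-\dim\operatorname{Rep}(\mathbf d)=\langle\mathbf d,\mathbf d\rangle .$$
We abbreviate $\operatorname{Ext}^1$ to $\operatorname{Ext}$, and denote the dimensions of Hom and Ext by $\hom$ and $\operatorname{ext}$. A *brick* is a representation with endomorphism ring $K$.

The *coefficient quiver* of a representation, relative to bases of its vertex spaces, has one vertex for each basis vector and one arrow for each nonzero matrix entry. Thus a tree module can be written with exactly $|\mathbf d|-1$ nonzero entries. After rescaling the basis, all of them equal $1$.

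## 2. Prerequisites concerning sheets and extensions

**A. Sheets.** The set $\operatorname{Ind}(\mathbf d,e)$ is locally closed in $\operatorname{Rep}(\mathbf d)$; see [5]. All its orbits have dimension $\dim\operatorname{GL}(\mathbf d)-e$, so each of them is closed in $\operatorname{Ind}(\mathbf d,e)$. The *number of parameters* of a sheet $\mathcal S\subseteq\operatorname{Ind}(\mathbf d,e)$ is
$$\dim\mathcal S-\bigl(\dim\operatorname{GL}(\mathbf d)-e\bigr).$$
A sheet with no parameters is therefore a single orbit. By Kac's theorem [2], [5], the number of parameters never exceeds $1-\langle\mathbf d,\mathbf d\rangle$.

**B. Extensions.** For representations $X,Y$ put
$$C^0(X,Y)=\bigoplus_i\operatorname{Hom}_K(X_i,Y_i),\qquad C^1(X,Y)=\bigoplus_\alpha\operatorname{Hom}_K(X_{s(\alpha)},Y_{t(\alpha)}).$$
The linear map
$$C^0(X,Y)\to C^1(X,Y),\qquad g\mapsto gX-Yg:=(g_{t(\alpha)}X_\alpha-Y_\alpha g_{s(\alpha)})_\alpha \tag{2.1}$$
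has kernel $\operatorname{Hom}(X,Y)$ and cokernel $\operatorname{Ext}(X,Y)$, functorially in $X$ and $Y$ [8]. Hence $\langle X,Y\rangle=\hom(X,Y)-\operatorname{ext}(X,Y)$. We call the elements of its image *coboundaries*, and write $[\eta]$ for the class of $\eta\in C^1(X,Y)$.

**C. Arcs in a sheet.** Let $\Omega$ be an algebraic closure of $K((t))$, equipped with the valuation extending the $t$-adic one. Its residue field is $K$.

**Lemma 2.1.** *Let $C\subseteq\operatorname{Ind}(\mathbf d,e)$ be an irreducible curve through $X$. Let $X(t)$ be the representation over $K[[t]]$ given by a branch of $C$ at $X$, and put $\Lambda=\operatorname{End}X(t)$.*

1. *$\Lambda$ is a direct summand of rank $e$ of $C^0(X,X)\otimes K[[t]]$, and its formation commutes with base change.*
2. *The algebra $\Lambda\otimes\Omega$ is local.*

*Proof.* The map (2.1) for $X(t)$ has the same rank at $t=0$ as over $K((t))$. Its nonzero elementary divisors are therefore units, which gives (1).

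The decomposable representations form the union of the images of finitely many morphisms $\operatorname{GL}(\mathbf d)\times\operatorname{Rep}(\mathbf d')\times\operatorname{Rep}(\mathbf d'')\to\operatorname{Rep}(\mathbf d)$. If $X(t)\otimes\Omega$ were decomposable, one of these images would contain the generic point of $C$, and hence almost all closed points of $C$. This proves (2). ∎

## 3. Sheets with the maximal number of parameters

Let $I$ be a nonempty set of vertices such that no arrow both starts and ends in $I$. For a representation $X$ and $i\in I$, the arrows at $i$ define maps
$$\bigoplus_{t(\alpha)=i}X_{s(\alpha)}\xrightarrow{\ \operatorname{in}_i\ }X_i\xrightarrow{\ \operatorname{out}_i\ }\bigoplus_{s(\alpha)=i}X_{t(\alpha)} .$$
Let $\mathbf b$ be the dimension vector of a brick. For $i\in I$ set $x_i=\sum_{t(\alpha)=i}b_{s(\alpha)}$ and $y_i=\sum_{s(\alpha)=i}b_{t(\alpha)}$, and assume that
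$$p_i:=y_i-b_i>0,\qquad q_i:=x_i-b_i>0 .$$
Define $d_i=x_i+y_i-b_i$ for $i\in I$ and $d_j=b_j$ for $j\notin I$. Put $e=1+\sum_{i\in I}p_iq_i$.

**Theorem 3.1.**

**(I)** *$\operatorname{Ind}(\mathbf d,e)$ is a single sheet, with $1-\langle\mathbf d,\mathbf d\rangle$ parameters.*

**(II)** *Every coefficient quiver of every representation in this sheet has at least*
$$|\mathbf d|+\sum_{i\in I}b_i-\sum_{j\notin I}b_j$$
*arrows. In particular, if $\sum_{i\in I}b_i\ge\sum_{j\notin I}b_j$, the sheet contains no tree module.*

*Proof.* For $X\in\operatorname{Rep}(\mathbf d)$, the endomorphisms vanishing at all vertices outside $I$ form a proper ideal
$$J(X)\cong\bigoplus_{i\in I}\operatorname{Hom}_K(\operatorname{coker}\operatorname{in}_i,\ \ker\operatorname{out}_i).$$
The cokernel has dimension at least $d_i-x_i=p_i$, and the kernel has dimension at least $d_i-y_i=q_i$. Hence $\dim\operatorname{End}X\ge e$. Since $p_i,q_i>0$, equality forces every $\operatorname{in}_i$ to be injective and every $\operatorname{out}_i$ to be surjective.

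**(II)** A matrix has at least as many nonzero entries as its rank. The maps $\operatorname{in}_i$ and $\operatorname{out}_i$ involve pairwise disjoint sets of arrows. So any $X\in\operatorname{Ind}(\mathbf d,e)$ has at least
$$\sum_{i\in I}(x_i+y_i)=\sum_{i\in I}(d_i+b_i)$$
nonzero entries, and this is the asserted number.

**(I)** Let $\mathcal Y\subseteq\operatorname{Rep}(\mathbf d)$ consist of the points at which, for all $i\in I$, the map $\operatorname{in}_i$ is injective, $\operatorname{out}_i$ is surjective, and $\ker\operatorname{out}_i\subseteq\operatorname{im}\operatorname{in}_i$. Failure of the last inclusion splits off a simple summand, so $\operatorname{Ind}(\mathbf d,e)\subseteq\mathcal Y$. On $\mathcal Y$ we have $J(X)^2=0$. Consequently $\operatorname{Ind}(\mathbf d,e)$ is the open subset of $\mathcal Y$ on which $\dim\operatorname{End}X\le e$.

To specify the maps at $i$ for a point of $\mathcal Y$, one chooses an injection $\operatorname{in}_i$, a $q_i$-dimensional subspace of its image, and an isomorphism from the quotient of $X_i$ by this subspace onto $K^{y_i}$. Thus $\mathcal Y$ is irreducible, of codimension
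$$\sum_{i\in I}\bigl(d_iy_i-q_i(x_i-q_i)-y_i^2\bigr)=\sum_{i\in I}p_iq_i=e-1 .$$
This gives the stated number of parameters, provided $\operatorname{Ind}(\mathbf d,e)\ne\varnothing$.

For nonemptiness we use the universal extension of [9]. Bricks form a dense open subset of $\operatorname{Rep}(\mathbf b)$, so there is a brick $M$ with all $\operatorname{in}^M_i$ surjective and all $\operatorname{out}^M_i$ injective. Choose a complement $C_i$ to the image of $\operatorname{out}^M_i$ in $K^{y_i}$. Replace $M_i$ by $X_i=K^{x_i}\oplus C_i$. Let $\operatorname{in}_i$ be the inclusion, and let $\operatorname{out}_i$ be $\operatorname{out}^M_i\operatorname{in}^M_i$ on $K^{x_i}$ and the inclusion on $C_i$.

The resulting $X$ lies in $\mathcal Y$. An endomorphism of $X$ commutes with the composites $\operatorname{out}_i\operatorname{in}_i$, whose images are the $M_i$. It therefore induces an endomorphism of $M$ with the same components outside $I$. Hence $\operatorname{End}X=K\oplus J(X)$ has dimension $e$. ∎

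**Example 3.2.** Let $Q$ have vertices $1,2,3$, with three arrows $1\to2$ and three arrows $2\to3$. Take $I=\{2\}$ and $\mathbf b=(1,2,1)$. Any representation of dimension vector $\mathbf b$ with $\operatorname{in}_2$ surjective and $\operatorname{out}_2$ injective is a brick. We obtain $\mathbf d=(1,4,1)$ and $e=2$. The sheet $\operatorname{Ind}(\mathbf d,2)$ has seven parameters. Each of its members needs at least six nonzero entries, whereas a tree module would need five.

**Example 3.3.** Multiple arrows are not essential. Let $Q$ consist of four paths of length two from a common source to a common sink, and let $I$ be the set of their middle vertices. Take $\mathbf b=(2;1,1,1,1;2)$. Four maps $K^2\to K^2$ of rank one, with distinct kernels and distinct images, define a brick. Hence, for $\mathbf d=(2;3,3,3,3;2)$, the sheet $\operatorname{Ind}(\mathbf d,5)$ contains no tree module.

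## 4. Bounding the sheets through an extension

**Definition 4.1.** A *frame* in a brick $M$ is a family of proper nonzero subrepresentations $\iota_j:E_j\hookrightarrow M$, for $1\le j\le m$ with $m\ge2$, none contained in another, such that:

- **(F1)** $\operatorname{ext}(E_j,E_j)=0$ and $\hom(E_j,M)=\operatorname{ext}(E_j,M)=1$ for all $j$;
- **(F2)** $\hom(M,M/E_l)\le1$ for all $l$, and $\hom(E_j,M/E_l)\le1$ for all $j\ne l$.

To a frame we attach the space
$$T=\{[\eta]\in\operatorname{Ext}(M,M)\mid[\eta\iota_j]=0\text{ in }\operatorname{Ext}(E_j,M)\text{ for all }j\}.$$

Put $F=\bigoplus_jE_j$, and choose $\xi_j\in C^1(E_j,M)$ with $[\xi_j]\ne0$. Writing $\xi=(\xi_j)\in C^1(F,M)$, we form the extension
$$0\to M\to X\to F\to0,\qquad X=\begin{pmatrix}M&\xi\\0&F\end{pmatrix}. \tag{4.1}$$
Let $\varphi_j:F\to M$ be the projection onto $E_j$ followed by $\iota_j$, and set
$$f_j=\begin{pmatrix}0&\varphi_j\\0&0\end{pmatrix}\in\operatorname{End}X .$$

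**Lemma 4.2.**

1. *The $E_j$ are bricks, $\operatorname{Hom}(E_j,E_l)=0$ for $j\ne l$, and $\operatorname{Hom}(M,F)=0$.*
2. *Composition with $\iota_l$ gives injections $\operatorname{Ext}(M,E_l)\to\operatorname{Ext}(M,M)$ and, for $j\neq l$, $\operatorname{Ext}(E_j,E_l)\to\operatorname{Ext}(E_j,M)$.*
3. *$\operatorname{End}X$ has basis $1,f_1,\dots,f_m$. Thus $X$ is indecomposable, and $M$ is the common kernel of its nilpotent endomorphisms. It is also the common kernel of the maps $X\to F$.*

*Proof.* (1) Compose with the inclusions into $M$, and use $\operatorname{Hom}(E_j,M)=K\iota_j$ and $\operatorname{End}M=K$.

(2) Let $Y$ be $M$, or $E_j$ with $j\ne l$. By (1) and (F2), the map $\operatorname{Hom}(Y,M)\to\operatorname{Hom}(Y,M/E_l)$ is bijective. Now apply the long exact sequence.

(3) By (1), an endomorphism of $X$ preserves $M$. It induces scalars on $M$ and on each $E_j$, and these scalars agree because $[\xi_j]\ne0$. After subtracting the common scalar, we are left with an element of $\operatorname{Hom}(F,M)=\bigoplus_jK\varphi_j$. The statements about kernels follow from the injectivity of the $\iota_j$ and from $\operatorname{Hom}(M,F)=0$. ∎

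**Theorem 4.3.** *Every sheet of indecomposables through $X$ has at most $\dim T$ parameters.*

*Proof.* Let $\mathbf d$ be the dimension vector of $X$.

**Step 1. A transversal subspace.** Choose vector space complements as follows:

- $W'\subseteq C^1(M,M)$ to the preimage of $T$;
- $W_l\subseteq C^1(M,E_l)$ to the coboundaries;
- $W_{lj}\subseteq C^1(E_j,E_l)$ to the coboundaries.

By (F1), $W_{ll}=0$. Let $W\subseteq C^1(X,X)=\operatorname{Rep}(\mathbf d)$ consist of the elements
$$\eta=\begin{pmatrix}\eta'&0\\ \theta&\psi\end{pmatrix},\qquad\eta'\in W',\quad\theta=(\theta_l)\in\bigoplus_l W_l,\quad\psi=(\psi_{lj})\in\bigoplus_{l,j} W_{lj}.$$
By (F1) and Lemma 4.2(1),
$$\langle\mathbf d,\mathbf d\rangle=m+1-\operatorname{ext}(M,M)-\operatorname{ext}(M,F)-\operatorname{ext}(F,F).$$
Hence $\dim W=m+1-\langle\mathbf d,\mathbf d\rangle-\dim T$. In other words, $W$ has codimension
$$\dim\operatorname{GL}(\mathbf d)-(m+1)+\dim T$$
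in $\operatorname{Rep}(\mathbf d)$.

Suppose that some sheet through $X$ has more than $\dim T$ parameters. Its intersection with $X+W$ then contains an irreducible curve through $X$. A branch of this curve has the form
$$X(t)\equiv X+t^k\eta\pmod{t^{k+1}},\qquad k\ge1,\quad0\ne\eta\in W .$$
We will reach a contradiction by showing that $\eta=0$.

**Step 2. Lifting the endomorphisms.** Let $\Lambda=\operatorname{End}X(t)$. By Lemma 2.1, $\Lambda/t^k\Lambda=\operatorname{End}X\otimes K[t]/(t^k)$. So $\Lambda$ has a basis $1,f_1(t),\dots,f_m(t)$ with
$$f_l(t)\equiv f_l+t^kg_l\pmod{t^{k+1}},\qquad g_l=\begin{pmatrix}a_l&b_l\\c_l&u_l\end{pmatrix}\in C^0(X,X).$$
Comparing coefficients of $t^k$ in $f_l(t)X(t)=X(t)f_l(t)$ gives $g_lX-Xg_l=\eta f_l-f_l\eta$. The four blocks of this equation are
$$c_lM-Fc_l=0, \tag{4.2}$$
$$a_lM-Ma_l-\xi c_l=-\iota_l\theta_l, \tag{4.3}$$
$$u_lF-Fu_l+c_l\xi=\theta\varphi_l, \tag{4.4}$$
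$$b_lF-Mb_l+a_l\xi-\xi u_l=\eta'\varphi_l-\varphi_l\psi. \tag{4.5}$$

By (4.2), $c_l\in\operatorname{Hom}(M,F)=0$. Then (4.3) gives $[\iota_l\theta_l]=0$, so $[\theta_l]=0$ by Lemma 4.2(2). Since $\theta_l\in W_l$ and $l$ is arbitrary, we conclude that $\theta=0$.

Now (4.3) says that $a_l$ is an endomorphism of $M$, hence a scalar. Replacing $f_l(t)$ by $f_l(t)-t^ka_l$, we may assume $a_l=0$. By (4.4), $u_l$ is an endomorphism of $F$, so it acts on each $E_j$ by a scalar $u_{lj}$. Restricting (4.5) to $E_j$ and passing to classes, we obtain
$$-u_{lj}[\xi_j]=\delta_{lj}[\eta'\iota_l]-[\iota_l\psi_{lj}]\qquad\text{in }\operatorname{Ext}(E_j,M). \tag{4.6}$$

**Step 3. Indecomposability forces $u_{lj}=0$.** We have $f_jf_l=0$, $f_jg_l=u_{lj}f_j$ and $g_jf_l=0$. Hence, in $\Lambda$,
$$f_j(t)f_l(t)=\gamma_{jl}\cdot1+\sum_i\gamma^i_{jl}f_i(t),\qquad\gamma^i_{jl}\equiv\delta_{ij}u_{lj}t^k\pmod{t^{k+1}} .$$
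By Lemma 2.1, $\Lambda\otimes\Omega$ is local. So there are $\lambda_l\in\Omega$ such that the elements $n_l=f_l(t)-\lambda_l$ form a basis of its radical. They multiply according to
$$n_jn_l=\sum_i\gamma^i_{jl}n_i-\lambda_ln_j-\lambda_jn_l ,$$
because both sides lie in the radical and agree modulo $\Omega\cdot1$.

Let $s$ be an element of least valuation among $t^k,\lambda_1,\dots,\lambda_m$. Let $\kappa,\mu_1,\dots,\mu_m\in K$ be the residues of $t^k/s,\lambda_1/s,\dots,\lambda_m/s$. They are not all zero. In the basis $(n_l/s)_l$ the structure constants are integral, and their residues define a $K$-algebra with basis $\bar n_1,\dots,\bar n_m$ and multiplication
$$\bar n_j\bar n_l=(\kappa u_{lj}-\mu_l)\bar n_j-\mu_j\bar n_l .$$
Left and right multiplication by any $\bar n_j$ are nilpotent, being reductions of nilpotent matrices.

Left multiplication by $\bar n_j$ preserves $K\bar n_j$ and acts on the quotient as the scalar $-\mu_j$. This quotient is nonzero because $m\ge2$. Thus all $\mu_j$ vanish, and consequently $\kappa\ne0$. Right multiplication by $\bar n_l$ now has the eigenvalues $\kappa u_{lj}$, whence $u_{lj}=0$ for all $l$ and $j$.

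**Step 4. Conclusion.** For $j\ne l$, equation (4.6) reads $[\iota_l\psi_{lj}]=0$. By Lemma 4.2(2) and the choice of $W_{lj}$, this gives $\psi=0$. For $j=l$, it reads $[\eta'\iota_l]=0$. Thus $[\eta']\in T$, and $\eta'=0$ by the choice of $W'$. Hence $\eta=0$, a contradiction. ∎

## 5. Frames from points on the projective line

**A. Patterns and realizations.** A *pattern* consists of a finite set $P$ and injective maps $\sigma_i:D_i\to P$, for $1\le i\le r$, where $r\geq1$, $D_i\subseteq P$ and $|D_i|\ge3$.

A *realization* $\rho$ of the pattern consists of distinct lines $\ell_x\subset K^2$ for $x\in P$, and matrices $h_i\in\operatorname{GL}_2(K)$, such that
$$h_i\ell_x=\ell_{\sigma_i(x)}\quad(x\in D_i),\qquad\det(h_i-1)=0. \tag{5.1}$$
We call $\rho$ *admissible* if each $h_i-1$ has rank one and its image is none of the lines $\ell_x$.

Realizations over the dual numbers $K[\varepsilon]$ are defined by the same equations. In that case, lines are free direct summands of rank one, and they must be distinct modulo $\varepsilon$.

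**B. The quiver of a pattern.** For each $i$, take a quiver of type $\widetilde{\mathbb E}_6$ with three arms
$$v^i\longrightarrow w^i_s\longrightarrow c^i_s\qquad(s=1,2,3).$$
Identify the vertices $c^1_1,\dots,c^r_1$ to a single vertex $o$. For each $x\in P$, attach a new source $(o,x)$ by an arrow to $o$. For $s=2,3$ and $x\in D_i$, attach a new source $(c^i_s,x)$ by an arrow to $c^i_s$. We call these new sources *leaves*. The resulting quiver is a tree, and its sinks are the $c^i_s$.

**C. The representation $M=M(\rho)$.** Put $K^2$ at every sink. At a leaf labelled $x$ put $\ell_x$, mapping into $K^2$ by inclusion. Now fix $i$ and suppress it from the notation. Put
$$M_v=U_1\oplus U_2\oplus U_3\quad\text{with }U_s=K^2,\qquad M_{w_s}=M_v/U_s ,$$
with the projections on the arrows $v\to w_s$. The maps $M_{w_s}\to M_{c_s}$ are induced by the following maps $A_s:M_v\to K^2$:
$$A_1(u_1,u_2,u_3)=u_3-hu_2,\qquad A_2(u_1,u_2,u_3)=u_1-u_3,\qquad A_3(u_1,u_2,u_3)=u_2-u_1 .$$

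For $s'\ne s$, the map $A_{s'}$ is bijective on $U_s$. These six bijections form a hexagon
$$M_o\leftarrow U_3\to M_{c_2}\leftarrow U_1\to M_{c_3}\leftarrow U_2\to M_o , \tag{5.2}$$
and passing through it from left to right gives $-h$. Hence $M(\rho)$ determines $\rho$ up to the action of $\operatorname{GL}_2(K)$.

From now on, let $\rho$ be admissible. The kernel of $A=(A_1,A_2,A_3)$ is the line $\{(u,u,u)\mid hu=u\}$, and
$$\operatorname{im}A=\{(y_1,y_2,y_3)\mid y_1+y_2+y_3\in\operatorname{im}(h-1)\}. \tag{5.3}$$

We define the following subrepresentations of $M$.

- $E^i_0$ is generated by $\ker A\subset M_v$. Its support is $\{v,w_1,w_2,w_3\}$.
- For $s\in\{1,2,3\}$ and $x\in D_i$, take the copy of $\ell_x$ in $U_s$. At each of the two sinks $c_{s'}$ with $s'\ne s$, its image is the line of a leaf. Let $E^i_{s,x}$ be generated by this copy of $\ell_x$ and by these two leaves. Its support is a path with seven vertices.

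Let $\mathcal E$ be the family of all the $E^i_0$ and $E^i_{s,x}$.

**Proposition 5.1.** *$M$ is a brick, and $\mathcal E$ is a frame in $M$.*

*Proof.* The members of $\mathcal E$ with index $i$ have distinct lines at $v^i$ and vanish at the other vertices $v^{i'}$. So none is contained in another. Each member has one-dimensional spaces and nonzero maps on a subtree. It is therefore a brick with $\langle E,E\rangle=1$, and so $\operatorname{ext}(E,E)=0$.

Let $N$ be any representation whose leaf maps are injective. Evaluation at $v=v^i$ gives the following descriptions.

- **(a)** $\operatorname{Hom}(E^i_0,N)$ is the kernel of $N_v\to N_{c_1}\oplus N_{c_2}\oplus N_{c_3}$.
- **(b)** $\operatorname{Hom}(E^i_{s,x},N)$ consists of those elements of $L_s:=\ker(N_v\to N_{w_s})$ whose images at the two sinks $c_{s'}$, $s'\neq s$, lie in the images of the two relevant leaves.

For $N=M$, both spaces are one-dimensional. Moreover,
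$$\langle E^i_0,M\rangle=(6+12)-(12+6)=0,$$
$$\langle E^i_{s,x},M\rangle=(6+8+4+2)-(12+4+4)=0 .$$
This proves (F1).

Now let $E$ be zero or a member of $\mathcal E$, and let $\pi:M\to N=M/E$ be the projection. At each sink $c$, the space $E_c$ is either zero or the line of a leaf in the support of $E$. In particular, the leaf maps of $N$ are injective. We claim:

**($*$)** *For all $i$ and $s$ we have $L_s=\pi(U_s)$. Both maps $L_s\to N_{c_{s'}}$, $s'\ne s$, are nonzero, and at least one of them is injective.*

The equality holds because $E_v\to E_{w_s}$ is surjective. The two maps are surjective, hence nonzero. If $E_{c_{s'}}=0$, then the map to $N_{c_{s'}}$ is injective. If $E$ is nonzero at both sinks, then $E=E^i_{s,x}$ for some $x$. In that case $\pi(U_s)$ is one-dimensional, and both maps are injective. This proves ($*$).

*Maps $M\to N$.* Let $\phi$ be such a map. At each sink $c$ we have $\phi_c=\lambda_c\pi_c$ for a scalar $\lambda_c$. Indeed, if $E_c=0$, then $\phi_c$ preserves at least three lines of $K^2$. If $E_c\ne0$, then $\phi_c$ kills $E_c$, since $N$ vanishes at the corresponding leaf.

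Next, $\phi_v$ maps $U_s$ into $L_s$. By ($*$), the two scalars $\lambda_{c_{s'}}$ with $s'\ne s$ coincide, and on $U_s$ the map $\phi_v$ is this scalar times $\pi_v$. Letting $s$ and $i$ vary, we see that all $\lambda_c$ equal $\lambda_o$, and that $\phi-\lambda_o\pi$ vanishes at all sinks and all $v^i$. It then vanishes at the $w^i_s$ by surjectivity, and at the leaves by injectivity. Thus $\operatorname{Hom}(M,N)=K\pi$. The case $E=0$ shows that $M$ is a brick.

*Maps $E'\to N$, for $E'\in\mathcal E$ with $E'\neq E$.* If $E'=E^i_{s,x}$, then (b) and ($*$) embed $\operatorname{Hom}(E',N)$ into the image of a leaf. So its dimension is at most one.

If $E'=E^i_0$, then (a) gives
$$\operatorname{Hom}(E',N)\cong A^{-1}(Y)/E_v,\qquad Y=E_{c_1}\oplus E_{c_2}\oplus E_{c_3}.$$
By (5.3) and admissibility, a nonzero $Y$ is not contained in the hyperplane $\operatorname{im}A$. If $E=E^i_{s,x}$ for some $s$ and $x$, then $\dim Y=2$, so $\dim A^{-1}(Y)=2$, while $\dim E_v=1$. In all other cases $\dim Y\le1$, so $A^{-1}(Y)=\ker A$. Either way $\hom(E',N)\le1$, which completes the proof of (F2). ∎

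We write $X(\rho)$ and $T(\rho)$ for the extension (4.1) and the space $T$ of this frame. The construction in C also applies to a realization $\tilde\rho$ over $K[\varepsilon]$ which lifts $\rho$. It yields a first order deformation $M+\varepsilon\eta$, and thereby a class $[\eta]\in\operatorname{Ext}(M,M)$.

**Lemma 5.2.** *Every class in $T(\rho)$ comes from a realization over $K[\varepsilon]$ lifting $\rho$.*

*Proof.* Let $[\eta]\in T(\rho)$ and $\tilde M=M+\varepsilon\eta$. The definition of $T$ says that each inclusion $E\to M$, for $E\in\mathcal E$, lifts to a homomorphism $E\otimes K[\varepsilon]\to\tilde M$. We may freely make base changes congruent to the identity modulo $\varepsilon$, since these alter $\eta$ by coboundaries.

Fix $i$. The kernels $\tilde U_s$ of the surjections $\tilde M_v\to\tilde M_{w_s}$ are free summands lifting the $U_s$. Thus $\tilde M_v=\bigoplus_s\tilde U_s$, and the hexagon (5.2) lifts to a hexagon of bijections. Transporting the basis of $\tilde M_o$ along it, we give the first five maps their standard form. The sixth is then $-\tilde h$ for a lift $\tilde h$ of $h$.

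Let $\tilde\ell_x\subset\tilde M_o$ be the image of the leaf $(o,x)$. The lifts of $E^i_{3,x}$ and $E^i_{1,x}$ show that the leaves $(c_2,x)$ and $(c_3,x)$ also have image $\tilde\ell_x$. The lift of $E^i_{2,x}$ shows that $\tilde h\tilde\ell_x=\tilde\ell_{\sigma_i(x)}$. Finally, the lift of $E^i_0$ gives a fixed vector of $\tilde h$ which is nonzero modulo $\varepsilon$, so $\det(\tilde h-1)=0$. Hence $\tilde M$ comes from a solution of (5.1). ∎

## 6. Isolated sheets and failure of unirationality

A representation is *definable over* a subfield $k\subseteq K$ if it is isomorphic to one whose matrices have entries in $k$. Tree modules are definable over the prime field.

**Theorem 6.1. Isolated sheets.** *Let $\zeta\in K$ be a root of unity of order $n\ge3$. Let $Q$ be the tree obtained from $\widetilde{\mathbb E}_6$, oriented away from its center, by attaching $n$ sources to each of its three sinks. Let $\mathbf d$ take the value $3n+7$ at the center, the values $2n+5$ and $2n+2$ along each arm, and the value $3$ at each attached source.*

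*Then $\operatorname{Ind}(\mathbf d,3n+2)$ has a sheet consisting of a single orbit, and any subfield over which the corresponding representation is definable contains $\zeta$. If $\zeta$ lies outside the prime field, this sheet contains no tree module.*

*Proof.* Take the pattern with $r=1$, $P=D_1=\mathbb Z/n$ and $\sigma_1(x)=x+1$. It has the admissible realization $\rho$ given by
$$h=\begin{pmatrix}\zeta&0\\0&1\end{pmatrix},\qquad\ell_x=K\begin{pmatrix}\zeta^x\\1\end{pmatrix}.$$
The frame has $3n+1$ members, and $X=X(\rho)$ has dimension vector $\mathbf d$. So $X\in\operatorname{Ind}(\mathbf d,3n+2)$ by Lemma 4.2.

Consider a lift $(\tilde\ell_x,\tilde h)$ of $\rho$ to $K[\varepsilon]$. Since $\zeta\ne1$, we can diagonalize $\tilde h$ by a matrix congruent to $1$ modulo $\varepsilon$. The equation $\det(\tilde h-1)=0$ then gives $\tilde h=\operatorname{diag}(\tilde\zeta,1)$. After a further diagonal base change congruent to $1$, the line $\tilde\ell_0$ is spanned by $(1,1)$.

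From $\tilde h^n\tilde\ell_0=\tilde\ell_0$ we get $\tilde\zeta^n=1$. As $n$ is invertible in $K$, this means $\tilde\zeta=\zeta$. Since $\tilde\ell_x=\tilde h^x\tilde\ell_0$, the lift is now constant. By Lemma 5.2, $T(\rho)=0$. By Theorem 4.3, the orbit of $X$ is a sheet.

Suppose that $X$ is definable over $k$, and let $\vartheta$ be an automorphism of $K$ over $k$. Applying $\vartheta$ to matrix entries, we have $X^\vartheta\cong X$. By Lemma 4.2(3), $M(\rho)^\vartheta\cong M(\rho)$. By (5.2), the matrices $\operatorname{diag}(\vartheta(\zeta),1)$ and $\operatorname{diag}(\zeta,1)$ are conjugate, so $\vartheta(\zeta)=\zeta$. Since $\zeta$ is separable over $k$ and $K$ is algebraically closed, it follows that $\zeta\in k$. ∎

Every $K$ contains a root of unity outside its prime field. In characteristic zero one may take $n=3$, which gives a tree with $16$ vertices and a representation of total dimension $100$.

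**Theorem 6.2. Sheets dominate all varieties.** *Let $Z$ be an irreducible variety over $K$ which is defined over the algebraic closure of the prime field. Then there are a tree quiver, a sheet of indecomposables $\mathcal S$, and a dominant $\operatorname{GL}(\mathbf d)$-invariant rational map $\mathcal S\dashrightarrow Z$.*

*Proof.* We may assume $\dim Z>0$. Let $k$ be the prime field. Up to birational equivalence, $Z$ is a component of $Z_0\otimes_kK$ for an integral closed subscheme $Z_0\subseteq\mathbb A^n_k$. We may assume that none of the coordinate functions $\alpha_1,\dots,\alpha_n\in k(Z_0)$ equals $0$ or $1$. Choose finitely many polynomials $F_\nu\in\mathbb Z[a_1,\dots,a_n]$ whose images generate the ideal of $Z_0$.

**Step 1. The pattern.** Over $\mathbb Z[a_1^{\pm1},\dots,a_n^{\pm1}]$, consider the affine transformations
$$s_0(x)=1-x,\qquad s_i(x)=a_ix\quad(1\le i\le n).$$
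The word $s_1s_0s_1^{-1}s_0$ is the translation by $a_1-1$. Conjugating it by products of $s_1,\dots,s_n$, and multiplying such conjugates and their inverses, we find for each $\nu$ a word $\omega_\nu$ which is the translation by $(a_1-1)F_\nu$.

Now specialize $a_i$ to $\alpha_i$, so that each $\omega_\nu$ fixes $0$. Let $P_0\subset k(Z_0)\cup\{\infty\}$ consist of $\infty,0,1,\alpha_1,\dots,\alpha_n$, together with all points visited by $0$ as the letters of the $\omega_\nu$ are applied successively. Put
$$D_i=\{x\in P_0\mid s_i(x)\in P_0\}\supseteq\{\infty,0,1\}\qquad(0\le i\le n).$$
Let $P$ be the disjoint union of $P_0$ and a copy $\{x'\mid x\in P_0\}$. Our pattern has $n+2$ maps: the map $x\mapsto x'$ on $P_0$, and the maps $x\mapsto s_i(x)'$ on $D_i$.

Let $\mathcal R$ be the scheme of those realizations in which $\ell_\infty,\ell_0,\ell_1$ are the points $\infty,0,1$ of $\mathbb P^1$. Recording the coordinates of the $\ell_{\alpha_i}$ and the class of the first matrix gives a morphism
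$$\Phi:\mathcal R\to\mathbb A^n\times\operatorname{PGL}_2 .$$

**Step 2. Admissible realizations.** Let $(z,g)$ be a general point of $Z\times\operatorname{PGL}_2$. The points $x(z)$ and $g\,x(z)$, for $x\in P_0$, are distinct. Each of the transformations $g$ and $g\,s_i(z)$ has two distinct fixed points, and these avoid the listed points. Indeed, for fixed $z$, each excluded coincidence is a proper closed condition on $g$.

Representing these transformations by matrices with eigenvalue $1$, we obtain an admissible realization over $(z,g)$. Hence there is an irreducible subvariety $B\subseteq\mathcal R$, consisting of such realizations, which $\Phi$ maps dominantly to $Z\times\operatorname{PGL}_2$. In particular, $\dim B\ge\dim Z+3$. After shrinking $B$, we may assume that $z$ is always a smooth point of $Z_0\otimes_kK$, with all coordinates different from $0$ and $1$.

**Step 3. Their deformations.** Let $\tilde\rho\in\mathcal R(K[\varepsilon])$ lift a point $\rho\in B$, and put $\Phi(\tilde\rho)=(\tilde z,\tilde g)$. Let $\tilde h_i$ be the matrix of $\tilde\rho$ belonging to $D_i$. Then $\tilde g^{-1}\tilde h_i$ sends $\tilde\ell_x$ to $\tilde\ell_{s_i(x)}$ for all $x\in D_i$. Its values at $\infty,0,1$ show that it equals $s_i(\tilde z)$ in $\operatorname{PGL}_2(K[\varepsilon])$.

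Following the words $\omega_\nu$, we see that $(\tilde z,\tilde g)$ determines all the lines of $\tilde\rho$. We also obtain $(\tilde z_1-1)F_\nu(\tilde z)=0$, so $\tilde z$ is a tangent vector to $Z$. The matrices of $\tilde\rho$ are determined by their projective classes, because the eigenvalue $1$ is simple. Thus the tangent space of $\mathcal R$ at $\rho$ has dimension at most $\dim Z+3$.

Any lift of $\rho$ can be moved into $\mathcal R$ by a base change congruent to $1$ modulo $\varepsilon$. By Lemma 5.2, the natural linear map from this tangent space to $\operatorname{Ext}(M,M)$ therefore has $T(\rho)$ in its image. We conclude that
$$\dim T(\rho)\le\dim Z+3\le\dim B .$$

**Step 4. The sheet.** The isomorphism types of the members $E_j$ of the frame do not depend on $\rho$. After shrinking $B$, we may choose the matrices of $M(\rho)$ to depend regularly on $\rho$. We may also take the $\xi_j$ to be constant, since the map (2.1) for $(E_j,M(\rho))$ has constant rank. Then $\rho\mapsto X(\rho)$ is a morphism $B\to\operatorname{Ind}(\mathbf d,m+1)$.

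By Lemma 4.2(3) and (5.2), distinct points of $B$ give non-isomorphic representations. Hence $\operatorname{GL}(\mathbf d)\cdot X(B)$ is irreducible of dimension $\dim\operatorname{GL}(\mathbf d)-(m+1)+\dim B$. Let $\mathcal S$ be a sheet containing it. By Theorem 4.3 and Step 3, $\mathcal S$ has at most $\dim B$ parameters. So $\operatorname{GL}(\mathbf d)\cdot X(B)$ is dense in $\mathcal S$.

For a general $X\in\mathcal S$, we therefore recover $M(\rho)$ as the common kernel of the maps $X\to\bigoplus_jE_j$. The coordinates of $z$ are cross ratios of the lines of four leaves in $M(\rho)_o$. Both steps are rational in the entries of $X$, and they give the desired map $\mathcal S\dashrightarrow Z$. ∎

Taking $Z$ to be an elliptic curve, we obtain:

**Corollary 6.3.** *Over every algebraically closed field, there is a tree quiver with a sheet of indecomposables that is not unirational.*

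Our results do not decide Ringel's original conjecture, since a tree module may lie in another sheet of the same dimension vector. This happens in Example 3.2. There, let the three arrows into the middle vertex map onto basis vectors $u_1,u_2,u_3$ of $K^4$, and let the three outgoing arrows be $u_1^*$, $u_4^*$ and $0$. The result is a tree module in $\operatorname{Ind}(\mathbf d,3)$. We also leave open whether Crawley-Boevey's conjecture holds for the generalized Kronecker quivers.
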